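\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Shock profiles for a fluid-particle model]{Shock profiles of arbitrary strength for a compressible fluid-particle interaction model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar travelling waves of the barotropic Navier--Stokes and Euler equations coupled to the Vlasov--Fokker--Planck equation by a friction force that may depend on the fluid density. We prove that every Lax shock of the equilibrium mixture has a kinetic profile, with no restriction on the Mach number, the particle load or the viscosity. The profile approaches its end states exponentially. Without viscosity it is continuous for weak shocks, outside one resonant case, and has exactly one subshock for dilute suspensions. Letting the gas density vanish, we also obtain profiles of arbitrary strength for the nonlinear Fokker--Planck equation with local alignment. The proofs combine the macro-micro dissipation of the friction with a degree argument for a forced periodic problem.
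\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fluid-particle models}
Consider Brownian particles with distribution $F(t,x,v)\ge0$, $(x,v)\in\R^3\times\R^3$, in a gas with density $n$ and velocity $\mathbf u$. They obey
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla F=\sigma(n)\,\mathrm{div}_v[(v-\mathbf u)F+\nabla_vF],\\
&\partial_tn+\mathrm{div}(n\mathbf u)=0,\\
&\partial_t(n\mathbf u)+\mathrm{div}(n\mathbf u\otimes\mathbf u)+\nabla P(n)-\mu\Delta\mathbf u=\sigma(n)\int(v-\mathbf u)F\dd v .
\end{aligned}\right.
\end{equation}
Here $\mu\ge0$, and $\sigma$ is any smooth positive function on $(0,\infty)$. The classical friction law is $\sigma=1$, and the density-dependent law of \cite{LMW,LNWu} is $\sigma(n)=n$. The pressure is smooth on $(0,\infty)$, with
\[
P\ge0,\qquad P'>0,\qquad (nP)''>0,\qquad P(+\infty)=+\infty .
\]
This covers $P=c_0n^\gamma$ for all $\gamma\ge1$.

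In local equilibrium $F$ is a Maxwellian with density $\rho$ and mean velocity $\mathbf u$. The mixture then formally solves the Euler equations with density $n+\rho$ and pressure $P(n)+\rho$; see \cite{CG,MV08}. The shock structure problem asks whether each shock of this limit system is the far field of a travelling wave of \eqref{model}.

By Galilean invariance we may look for a stationary wave. Let $M(v)=(2\pi)^{-1/2}e^{-v^2/2}$, $\mathbf u=(u(x_1),0,0)$ and $F=f(x_1,v_1)M(v_2)M(v_3)$. Writing $(x,v)$ for $(x_1,v_1)$, we get
\begin{equation}\label{steady}
\left\{\begin{aligned}
&vf_x=\sigma(n)\,\partial_v[(v-u)f+f_v],\\
&(nu)_x=0,\qquad \big(nu^2+P(n)-\mu u_x\big)_x=\sigma(n)\int(v-u)f\dd v .
\end{aligned}\right.
\end{equation}
The end states are $(f_\pm,n_\pm,u_\pm)$, with $f_\pm=\rho_\pm M(v-u_\pm)$ and $\rho_\pm,n_\pm>0$. After a reflection we may assume $u_\pm>0$. The Rankine--Hugoniot conditions are
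\begin{equation}\label{RH}
n_\pm u_\pm=m,\qquad \rho_\pm u_\pm=J,\qquad \Pi(u_\pm)=K
\end{equation}
for some constants $m,J,K>0$, where
\[
\Phi(z):=mz+P(m/z),\qquad \Pi(z):=\Phi(z)+J(z+1/z).
\]
Both functions are strictly convex and tend to $+\infty$ at $0$ and at $\infty$. The Lax condition is $u_+<u_-$, and it gives $\Pi'(u_+)<0<\Pi'(u_-)$. Every upstream state with $u_-^2>(n_-P'(n_-)+\rho_-)/(n_-+\rho_-)$ belongs to exactly one such shock. We denote by $u_c$ the minimum point of $\Phi$, which is the sonic velocity of the gas alone.

\subsection{Brief review of related results}
Global weak solutions for $\sigma=1$ and $\mu>0$ were constructed by Mellet and Vasseur \cite{MV07}. Near a constant state, Carrillo, Duan and Moussa \cite{CDM} and Duan and Liu \cite{DL} showed that friction transmits the Fokker--Planck dissipation to an inviscid fluid. For $\sigma(n)=n$, Li, Mu and Wang \cite{LMW} obtained small global solutions, and Li, Ni and Wu \cite{LNWu} lowered the regularity to $H^2$ and proved optimal decay. Vanishing viscosity limits near equilibrium were recently established in \cite{LNWa,LS}. For distinct end states, Li, Wang and Wang \cite{LWW} proved the stability of planar rarefaction waves.

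Shock structure has mainly been studied for reduced models. For particles without Brownian motion the problem is an ordinary differential equation, which goes back to Carrier \cite{Ca}. Domelevo and Roquejoffre \cite{DR} treated a Burgers--Vlasov model. The closest work we know is that of Goudon, Lafitte and Mascia \cite{GLM}, who study profiles of viscous hydrodynamic approximations of fluid-particle systems. We are not aware of an earlier construction of a shock profile for \eqref{steady} itself.

For collisional kinetic equations, the theory is largely confined to weak shocks: see Caflisch and Nicolaenko \cite{CN}, Liu and Yu \cite{LY} and M\'etivier and Zumbrun \cite{MZ} for the Boltzmann equation, and \cite{ABN} for the Landau equation. Strong shocks are understood for the Navier--Stokes equations \cite{Gi}, and for a kinetic model of a scalar conservation law, which has a comparison principle \cite{Go}.

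\subsection{Our results and the strategies in the proofs}
We call a solution of \eqref{steady} a \emph{profile} if $f\ge0$, $n=m/u$, $u$ lies between two positive constants, $u(x)\to u_\pm$ as $x\to\pm\infty$, and
\begin{equation}\label{decay}
\int_{\pm x>L}\Big(|u-u_\pm|^2+\int\frac{|f-f_\pm|^2}{f_\pm}\dd v\Big)\dd x\le Ce^{-cL}\qquad(L\ge0)
\end{equation}
for some $c,C>0$.

\begin{thm}\label{T1}
Let $\mu>0$. For all end states satisfying \eqref{RH} and $u_+<u_-$, the system \eqref{steady} has a smooth profile.
\end{thm}

\begin{thm}\label{T2}
Assume \eqref{RH} and $u_+<u_-$. After translations, the profiles of Theorem \ref{T1} converge in $L^2_\loc$, along a sequence $\mu\to0$, to a profile that solves \eqref{steady} weakly with $\mu=0$. It satisfies the energy inequality
\begin{equation}\label{energy}
\partial_x\Big[u\Big(\frac{nu^2}2+n\,e(n)+P(n)\Big)\Big]\le\sigma(n)\,u\int(v-u)f\dd v,\qquad e'(n)=\frac{P(n)}{n^2}.
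\end{equation}
The velocity has one-sided limits everywhere and at most countably many discontinuities. Each of them is a Lax shock of the gas:
\[
\Phi(u(x-))=\Phi(u(x+)),\qquad u(x+)<u_c<u(x-).
\]
Moreover:
\begin{enumerate}
\item[(i)] if $m,J$ are fixed, $u_c\ne1$ and $u_--u_+$ is small, then $u$ is continuous;
\item[(ii)] if $m$ and $K>\min\Phi$ are fixed and $J$ is small, then $u$ has exactly one discontinuity.
\end{enumerate}
\end{thm}

Our last result concerns a purely kinetic equation, the Fokker--Planck equation with local alignment \cite{KMT}:
\begin{equation}\label{align}
vf_x=\sigma(\rho)\,\partial_v[(v-u)f+f_v],\qquad \rho=\int f\dd v,\qquad \rho u=\int vf\dd v .
\end{equation}
Its fluid limit is the isothermal Euler system, whose stationary shocks satisfy $\rho_-u_-=\rho_+u_+$ and $u_-u_+=1$.

\begin{thm}\label{T3}
Let $\rho_->0$ and $u_->1$ be arbitrary, and put $u_+=1/u_-$, $\rho_+=\rho_-u_-^2$. Then \eqref{align} has a continuous weak solution $f\ge0$ such that $\rho$ and $u$ lie between positive constants, $u(x)\to u_\pm$ as $x\to\pm\infty$, and \eqref{decay} holds.
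\end{thm}

\begin{rem}
The Lax condition is also necessary within our class of solutions; see Proposition \ref{ends}. We make no claim about uniqueness, monotonicity or dynamical stability of the profiles.
\end{rem}

Since $v$ changes sign, \eqref{steady} is not an evolution equation in $x$. At large amplitude there is no center manifold to reduce to, and we know no comparison principle for the coupled system.

Our decay estimate relies on the mechanism used in \cite{LNWu}, which builds on \cite{CDM}. The density multiplies the whole Fokker--Planck operator, so the friction still dissipates the microscopic part of $f$ and the relative velocity $b-u$. The moment equations then recover the remaining macroscopic unknowns. We apply this mechanism with $x$ in the role of time. Combined with the conserved fluxes, it controls the entire distance to an end state and yields \eqref{decay}. An entropy identity shows that periodic solutions are constant.

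The new ingredient is a continuation argument. On a long circle, the unforced problem has just the two solutions $u_\pm$, and $u_-$ has nonzero index. We add a nonnegative forcing supported opposite to the origin. Its sign preserves all a priori bounds, and for large amplitude there is no solution. Hence some forced solution takes a value strictly between $u_+$ and $u_-$ at the origin. As the circle grows, the forcing escapes to infinity and a profile remains. The use of degree theory with a pointwise normalization is inspired by \cite{BNS}, and the cancellation of two indices by the Conley index approach to shock structure \cite{Sm}.

Section 2 treats the kinetic equation for a given velocity. Section 3 constructs viscous profiles, and Section 4 proves their decay. Theorems \ref{T2} and \ref{T3} are proved in Sections 5 and 6. The Appendix states the known results that we use.

\section{Preliminaries}

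\subsection{Notations}
We write $\av\varphi=\int\varphi M\dd v$, $\cH=L^2(M\dd v)$ and $\cV=H^1(M\dd v)$. The norms of $\cH$, $\cV$ and the dual $\cV'$ are $|\cdot|_0$, $|\cdot|_1$ and $|\cdot|_{-1}$. The adjoint of $\partial_v$ is $\partial^*=v-\partial_v$. Recall that
\[
\av{\varphi_v}=\av{v\varphi},\qquad |v\varphi|_0\le2|\varphi|_1,
\]
and that $\cV\subset\cH$ is compact. In particular, $v$ and $\partial^*$ are bounded from $\cH$ to $\cV'$. For $j=-1,0,1$, let $X_j$ be the space with norm
\[
\|h\|_{X_j}^2=\sup_{y_0\in\R}\int_{y_0}^{y_0+1}|h(y)|_j^2\dd y .
\]
We put $\T_\ell=\R/\ell\mathbb Z$, and $\oint$ denotes the integral over $\T_\ell$. We fix $\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$.

As long as $u$ lies between positive constants, $y=\int_0^x\sigma(n)\dd x'$ is a bi-Lipschitz change of variable. Put $f=Mh$, $\rho=\av h$ and $S=\av{v^2h}$. The kinetic equation becomes
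\begin{equation}\label{kin}
vh_y+\partial^*(h_v-uh)=0 .
\end{equation}
Its solutions are always taken in $L^2_\loc(\R;\cV)$. Testing with $1$ and $v$ gives
\begin{equation}\label{mom}
\av{vh}=J\ \text{ (a constant)},\qquad S'=u\rho-J .
\end{equation}
Therefore the fluid equations reduce to $n=m/u$ and
\begin{equation}\label{fluid}
\varepsilon(u)u'=\Phi(u)+S-K,\qquad \varepsilon(u):=\mu\,\sigma(m/u).
\end{equation}
For a constant $u=z>0$, the function $h_z=(J/z)e^{zv-z^2/2}$ solves \eqref{kin}--\eqref{mom}, with $S=J(z+1/z)$.

\subsection{Fokker--Planck operator}
Let $h\in L^2_\loc(\cV)$ with $vh_y\in L^2_\loc(\cV')$. If $B'$ is Lipschitz and $\varphi(v)$ is bounded and Lipschitz, then
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dy}\av{v\varphi B(h)}=\big(vh_y,\varphi B'(h)\big)_{\cV',\cV}.
\end{equation}
This follows by mollifying in $y$, which commutes with $v\partial_y$.

The first lemma is a form of hypoelliptic compactness; compare \cite{AAMN}.

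\begin{lem}\label{Lcomp}
The operator $T=v\partial_y+\partial^*\partial_v+1$ has a bounded inverse from $L^2(\T_\ell;\cV')$ to $L^2(\T_\ell;\cV)$. The inverse is compact as a map into $L^2(\T_\ell;\cH)$.
\end{lem}

\begin{proof}
On the Fourier mode $k$, the operator is $T_k=ikv+\partial^*\partial_v+1$. Its form is bounded on $\cV$ and has real part $|\cdot|_1^2$. Thus $T_k^{-1}:\cV'\to\cV$ has norm at most $1$, and it is compact into $\cH$.

Suppose $|\Gamma_j|_{-1}\le1$ and $|k_j|\to\infty$. A subsequence of $z_j=T_{k_j}^{-1}\Gamma_j$ converges in $\cH$, and the limit is zero because $|vz_j|_{-1}\le2/|k_j|$. Hence $\|T_k^{-1}\|_{\cV'\to\cH}\to0$. So $T^{-1}$ is the norm limit of its low-frequency truncations, which are compact.
\end{proof}

\begin{lem}\label{Lest}
Let $|u|\le\beta$, and let $h\in X_1$ solve $vh_y+\partial^*(h_v-uh)=\Gamma\in X_{-1}$.
\begin{enumerate}
\item[(a)] Families of such solutions with bounded $\|h\|_{X_0}+\|\Gamma\|_{X_{-1}}$ are precompact in $L^2_\loc(\cH)$.
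\item[(b)] Let $[\,\cdot\,]$ be a norm on $L^2(\T_4;\cH)$ dominated by the usual one. Then
\[
\|h\|_{X_1}\le C\Big(\|\Gamma\|_{X_{-1}}+\sup_{y_0}\,[\zeta\,h(y_0+\cdot)]\Big),
\]
where $C$ depends only on $\beta$ and $[\,\cdot\,]$. In particular, if $\Gamma=0$ and $h\ge0$, then
\begin{equation}\label{byS}
\|h\|_{X_1}\le C(\beta)\sup_{y_0}\int_{y_0}^{y_0+4}S\dd y .
\end{equation}
\item[(c)] If $\Gamma=0$, then $e^{c|v|}h\in X_1$ for every $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=\|h\|_{X_0}+\|\Gamma\|_{X_{-1}}$. Test the equation with $\zeta^2h$ and use $\av{vh^2}=2\av{hh_v}$. This gives
\[
\int\zeta^2|h_v|_0^2=\int(2\zeta\zeta'+\zeta^2u)\av{hh_v}+\int\zeta^2(\Gamma,h).
\]
The same holds for all translates of $\zeta$, so $\|h\|_{X_1}\le CA$.

Next, $T(\zeta h)=\zeta(h+u\partial^*h+\Gamma)+\zeta'vh$ has norm at most $CA$ in $L^2(\T_4;\cV')$. By Lemma \ref{Lcomp}, all the functions $\zeta h(y_0+\cdot)/A$ lie in one compact subset of $L^2(\T_4;\cH)$. This proves (a). Since $[\,\cdot\,]$ vanishes only at zero, compactness also gives
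\[
\|\zeta h(y_0+\cdot)\|_{L^2(\cH)}\le\tfrac12A+C[\zeta h(y_0+\cdot)].
\]
Taking the supremum in $y_0$ proves (b). For \eqref{byS}, choose $[z]=\int\av{v^2|z|}\dd y$.

For (c), let $w=\min(e^{c|v|},k)$ and $z=wh$. Since $|w'|\le cw$,
\[
(h_v-uh)(w^2h)_v\ge\tfrac12z_v^2-Cz^2 .
\]
Testing with $\zeta^2w^2h$ thus gives $\|z\|_{X_1}\le C\|z\|_{X_0}$, uniformly in $k$. Also $|z|_0\le2L^{-1}|z|_1+e^{cL}|h|_0$ for every $L>0$. Choose $L$ large and let $k\to\infty$.
\end{proof}

For $h\ge0$, define the entropy flux and the entropy production by
\[
N=\av{vh\log h},\qquad D=\Big\langle\frac{(h_v-uh)^2}{h}\Big\rangle ,
\]
where the quotient is zero on $\{h=0\}$. Note that $|N|\le C(1+|h|_1^2)$.

\begin{lem}\label{Lent}
If $u$ is bounded and $h\ge0$ solves \eqref{kin}, then $D\in L^1_\loc$ and $N'=-D+uS'$.
\end{lem}

\begin{proof}
Apply \eqref{chain} with $B(h)=(h+\eta)\log(h+\eta)$:
\[
\frac{\mathrm d}{\mathrm dy}\av{vB(h)}=-\Big\langle\frac{h_v^2}{h+\eta}\Big\rangle+u\Big\langle\frac{hh_v}{h+\eta}\Big\rangle .
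\]
Let $\eta\to0$, using monotone convergence for the first term on the right and dominated convergence for the others. We obtain $N'=-\av{h_v^2/h}+uJ$. Finally, $D=\av{h_v^2/h}-2uJ+u^2\rho$, and \eqref{mom} gives the claim.
\end{proof}

\begin{lem}\label{Llim}
Let $(u_j,h_j)$ solve \eqref{kin}, with $0<\alpha\le u_j\le\beta$ and with $h_j\ge0$ bounded in $X_1$. Along a subsequence,
\[
u_j\overset{*}{\rightharpoonup}u,\qquad h_j\to h\text{ in }L^2_\loc(\cH),\qquad S_j\to S\text{ locally uniformly},\qquad N_j\to N\text{ in }L^1_\loc ,
\]
and $(u,h)$ solves \eqref{kin} with flux $J=\lim J_j$. If $J>0$ and $D_j\to0$ in $L^1_\loc$, then $u$ is constant and $h=h_u$.
\end{lem}

\begin{proof}
Lemma \ref{Lest}(a) gives the strong convergence of $h_j$, so we can pass to the limit in $u_jh_j$. By \eqref{mom}, $S_j$ is bounded in $H^1_\loc$. The functions $vh_j\log h_j$ are bounded in $L^{6/5}(M\dd v\dd y)$ on bounded $y$-intervals, so $N_j\to N$.

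For the last assertion, use $\av{|\partial_vh_j-u_jh_j|}\le(\rho_jD_j)^{1/2}$. It gives $h_v=uh$, and then $vh_y=0$ by \eqref{kin}. Thus $h$ is independent of $y$. It is nonzero since $J>0$, so $u$ is constant and $h=h_u$.
\end{proof}

\begin{lem}\label{Lper}
Let $J>0$, and let $u\in C(\T_\ell)$ be positive. Then \eqref{kin} has a unique $\ell$-periodic solution with flux $J$, and this solution is nonnegative. For $0<\alpha<\beta$, the map $u\mapsto S[u]:=\av{v^2h}$ is bounded and continuous from $\{\alpha\le u\le\beta\}\subset C(\T_\ell)$ to $C(\T_\ell)$.
\end{lem}

\begin{proof}
The equation reads $h=\mathcal Kh$, where $\mathcal Kh=T^{-1}(h+u\partial^*h)$ is compact on $L^2(\T_\ell;\cH)$. Since $\oint\av{\mathcal Kh}=\oint\av h$, the operator $I-\mathcal K$ is not onto. By the Fredholm alternative there is a nonzero solution.

If $h$ is a solution, so is its positive part $h^+$. Indeed, use \eqref{chain} with $B(0)=0$ and $B'(s)=\min(s^+/\eta,1)$. Taking $\varphi=1$ gives
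\[
\oint\av{B''(h)h_v^2}=\oint u\av{B''(h)hh_v},
\]
and $B''(h)|hh_v|\le|h_v|\mathbf 1_{\{0<h<\eta\}}\to0$ in $L^1$. So for general $\varphi$, both terms containing $B''$ disappear as $\eta\to0$. What remains is the equation for $h^+$.

A nonzero nonnegative solution has positive flux, because \eqref{mom} gives $\ell J=\oint u\rho$. It is therefore nonzero on $\{v>0\}$. There the equation is parabolic:
\[
h_y=\partial_v(v^{-1}h_v)+(v^{-2}-1-u/v)h_v+uh .
\]
Lemma \ref{A1} and periodicity show that $h>0$ on all of $\{v>0\}$. Consequently, the positive and negative parts of a solution cannot both be nonzero. Every nonzero solution thus has one sign and nonzero flux. This proves existence, positivity and uniqueness.

Finally, $\oint\rho\le\ell J/\alpha$. Lemma \ref{Lest}(b) with the $L^1$ norm bounds $h$ in $X_1$, and hence bounds $S[u]$. Continuity follows from Lemma \ref{Llim} and uniqueness.
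\end{proof}

\section{Existence of viscous profiles}

\subsection{A priori estimates}
In this subsection $\mu\ge0$ and $J\ge0$. Put
\[
G(z)=\int_1^z\Phi,\qquad W=G(u)+u(S-K),\qquad \cE=N-W .
\]

\begin{defn}\label{adm}
A pair $(u,h)$ is \emph{admissible} if $\alpha\le u\le\beta$ for some $0<\alpha<\beta$, $0\le h\in X_1$, the equations \eqref{kin}--\eqref{fluid} hold on $\R$, and
\[
\omega:=W'-uS'
\]
is a nonnegative measure.
\end{defn}

For $\mu>0$ the last condition is automatic, since $\omega=\varepsilon(u)(u')^2$. Lemma \ref{Lent} gives
\begin{equation}\label{Lyap}
\cE'=-D-\omega .
\end{equation}
On the pair $(z,h_z)$ with $J>0$, the functional $\cE$ takes the value
\begin{equation}\label{Eeq}
\cE_{\rm eq}(z)=J\log\frac Jz-\frac{Jz^2}2-G(z)+Kz,\qquad\text{and}\qquad \cE_{\rm eq}'=K-\Pi .
\end{equation}
In particular, $\cE_{\rm eq}(u_-)>\cE_{\rm eq}(u_+)$.

For $\mu=0$ we need the map
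\[
\Psi(z)=\big(\Phi(z),\,G(z)-z\Phi(z)\big).
\]
If $z_1<z_2$ and $\Phi(z_1)=\Phi(z_2)$, strict convexity gives
\begin{equation}\label{inj}
\Psi_2(z_1)-\Psi_2(z_2)=\int_{z_1}^{z_2}\big(\Phi(z_1)-\Phi(z)\big)\dd z>0 .
\end{equation}
So $\Psi$ is a homeomorphism of $[\alpha,\beta]$ onto its image. When $\mu=0$ we have $\Psi(u)=(K-S,W)$ almost everywhere. Here $S$ is continuous, and $W$ is locally of bounded variation. We choose the right-continuous representative of $W$, and set $u=\Psi^{-1}(K-S,W)$ at every point.

\begin{lem}\label{Ladm}
Fix $\Phi$, $\sigma$, $\alpha$ and $\beta$. Let $(u_j,h_j)$ be admissible, with $\alpha\le u_j\le\beta$ and parameters $(\mu_j,J_j,K_j)\to(\mu,J,K)$. Then
\begin{equation}\label{bounds}
\|h_j\|_{X_1}+\|S_j\|_{L^\infty}+\|\cE_j\|_{L^\infty}+\int_\R D_j\dd y+\omega_j(\R)\le C .
\end{equation}
Along a subsequence, the convergences of Lemma \ref{Llim} hold, $u_j\to u$ and $\cE_j\to\cE$ almost everywhere, and $(u,h)$ is admissible with parameters $(\mu,J,K)$.
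\end{lem}

\begin{proof}
Since $\Phi\ge0$, \eqref{fluid} gives $S_j\le K_j+\varepsilon_j(u_j)u_j'$. Hence
\begin{equation}\label{Sint}
\int_{y_0}^{y_0+4}S_j\dd y\le4K_j+\int_\alpha^\beta\varepsilon_j(z)\dd z .
\end{equation}
Now \eqref{byS} bounds $h_j$, and \eqref{mom} bounds $S_j$ in $L^\infty$. The function $\cE_j$ is monotone and has bounded averages on unit intervals, so it is bounded. Then \eqref{Lyap} completes the proof of \eqref{bounds}.

If $\mu>0$, the $u_j$ are uniformly Lipschitz by \eqref{fluid}, and the rest is immediate.

Suppose $\mu=0$, and put $r_j=\Phi(u_j)+S_j-K_j$. Then $\int r_j^2\le C\mu_j\,\omega_j(\R)\to0$. The functions $W_j$ are bounded in $BV_\loc$, because $W_j'=\omega_j+u_jS_j'$. Along a subsequence,
\[
\Psi(u_j)=(K_j-S_j+r_j,\ W_j-u_jr_j)
\]
therefore converges almost everywhere, and so does $u_j$. We can now pass to the limit in \eqref{fluid}, in $\cE_j$, and in the inequality $W_j'\ge u_j(u_j\rho_j-J_j)$.
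\end{proof}

\begin{prop}\label{ends}
Assume \eqref{RH} and $u_+<u_-$. An admissible pair is either one of the two constants $(u_\pm,h_{u_\pm})$, or it satisfies $u(\pm\infty)=u_\pm$, $\cE(\pm\infty)=\cE_{\rm eq}(u_\pm)$ and
\begin{equation}\label{total}
\int_\R D\dd y+\omega(\R)=\int_{u_+}^{u_-}(K-\Pi)\dd z .
\end{equation}
\end{prop}

\begin{proof}
Translate the pair by a sequence $y_j\to+\infty$. Since $D\in L^1(\R)$, Lemmas \ref{Llim} and \ref{Ladm} show that a subsequence converges to a constant pair $(z,h_z)$. By \eqref{fluid}, $\Pi(z)=K$, so $z\in\{u_-,u_+\}$. Also $\cE_{\rm eq}(z)=\cE(+\infty)$, so $z$ does not depend on the sequence.

We claim that $u(y)\to z$ as $y\to+\infty$. For $\mu>0$, this holds because $u$ is Lipschitz. For $\mu=0$, the translates of $S$ converge locally uniformly. So do those of $W$, since $\omega(\R)<\infty$ and the translates of $S'$ tend to zero in $L^1_\loc$. The claim follows from the continuity of $\Psi^{-1}$.

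The same argument applies at $-\infty$. If the two limits coincide, then $D=0$ by \eqref{Lyap}, and the pair is constant by Lemma \ref{Llim}. Otherwise, the monotonicity of $\cE$ and \eqref{Eeq} determine their order and give \eqref{total}.
\end{proof}

\subsection{The forced periodic problem}
From now on, $\alpha<\beta$ denote the two roots of $\Phi=K+1$. Thus $\alpha<u_+<u_-<\beta$. Put $u_*=(u_-+u_+)/2$. For $\ell>4$, let $\chi\ge0$ be a nonzero smooth function on $\T_\ell$ supported in $|y-\ell/2|\le1$.

\begin{lem}\label{Ldeg}
Let $\mu>0$. There are $t\ge0$ and $u\in C^1(\T_\ell)$ such that $\alpha<u<\beta$, $u(0)=u_*$ and
\begin{equation}\label{forced}
\varepsilon(u)u'=\Phi(u)+S[u]-K+t\chi .
\end{equation}
\end{lem}

\begin{proof}
For $\theta\in[0,1]$ and $t\ge0$, consider
\begin{equation}\label{hom}
\varepsilon(u)u'=R_{\theta,t}(u):=\Phi(u)+\theta S[u]+(1-\theta)J(u+1/u)-K+t\chi .
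\end{equation}
Its solutions are the fixed points of
\[
\mathcal T_{\theta,t}(u)=(1+\partial_y)^{-1}\big[u+\varepsilon(u)^{-1}R_{\theta,t}(u)\big].
\]
By Lemma \ref{Lper}, this is a compact homotopy, for bounded $t$, on the closure of
\[
\mathcal O=\{u\in C(\T_\ell):\ \alpha<u<\beta,\ u(0)>u_*\}.
\]
We record three facts about solutions in $\overline{\mathcal O}$.

\emph{No solution touches $\alpha$ or $\beta$.} At such a point $u'=0$, whereas $R_{\theta,t}(u)\ge1$.

\emph{For $t=0$, the only solution is $u_-$.} Multiply \eqref{hom} by $u'$ and integrate. By Lemma \ref{Lent},
\[
\oint\varepsilon(u)(u')^2=\theta\oint Su'=-\theta\oint uS'=-\theta\oint D\le0 .
\]
So $u$ is constant. Then $S[u]=J(u+1/u)$ and $\Pi(u)=K$, while $u_+\notin\overline{\mathcal O}$.

\emph{For large $t$, there is no solution.} Integrating \eqref{hom} over $\T_\ell$ gives $t\oint\chi\le K\ell$.

At $\theta=t=0$, the linearization at $u_-$ is $\varepsilon(u_-)w'=\Pi'(u_-)w$. It has no nonzero periodic solution, because $\Pi'(u_-)\ne0$. By Lemma \ref{A3} and the second fact,
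\[
\deg(I-\mathcal T_{1,0},\mathcal O,0)=\deg(I-\mathcal T_{0,0},\mathcal O,0)=\pm1 .
\]
For large $t$, the degree of $I-\mathcal T_{1,t}$ is zero. Hence $\mathcal T_{1,t}$ has a fixed point on $\partial\mathcal O$ for some $t$. By the first fact, it satisfies $u(0)=u_*$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Let $u_\ell$ be given by Lemma \ref{Ldeg}, and let $h_\ell$ be the corresponding kinetic solution. We view both as functions on $\R$. Since $t\chi\ge0$, the bound \eqref{Sint} still holds for every $y_0$. By \eqref{byS} and \eqref{mom}, $h_\ell$ is bounded in $X_1$ and $S_\ell$ in $L^\infty$, uniformly in $\ell$.

On $|y|<\ell/2-1$ the forcing vanishes, so the $u_\ell$ are uniformly Lipschitz there. Letting $\ell\to\infty$ and using Lemma \ref{Llim}, we obtain an admissible pair with $u(0)=u_*$. It is not one of the two constants. Proposition \ref{ends} gives $u(\pm\infty)=u_\pm$.

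It remains to prove smoothness. Suppose $u\in W^{k,\infty}(\R)$, which is true for $k=1$. Assume that $\partial_y^ih\in X_1$ for all $i<j$, where $j\le k$. The difference quotients of $\partial_y^{j-1}h$ solve the equation of Lemma \ref{Lest}, with $\Gamma$ bounded in $X_{-1}$. After multiplication by any translate of $\zeta$, they are uniformly bounded in $H^{-1}(\T_4;\cH)$. Lemma \ref{Lest}(b) with this norm gives $\partial_y^jh\in X_1$.

Thus $\partial_y^jh\in X_1$ for all $j\le k$. Then \eqref{mom} gives $S\in W^{k,\infty}$, and \eqref{fluid} gives $u\in W^{k+1,\infty}$. So all $y$-derivatives exist, and the $v$-derivatives follow from
\[
h_{vv}=vh_y+(v+u)h_v-uvh .
\]
The estimate \eqref{decay} is Proposition \ref{tail} below. Returning to the variable $x$ completes the proof. \qed

\section{Decay rates at the far field}

The next result does not use the convexity of $\Phi$. We shall also apply it with $\Phi=0$ and $\mu=0$.

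\begin{prop}\label{tail}
Let $(u,h)$ be admissible with $J>0$. Suppose $u(y)\to\bar u$ as $y\to+\infty$, where $\Pi(\bar u)=K$ and $\Pi'(\bar u)\ne0$. Put $\bar\rho=J/\bar u$ and $\bar f=\bar\rho M(v-\bar u)$. Then
\[
\int_L^\infty\Big(|u-\bar u|^2+\int\frac{|f-\bar f|^2}{\bar f}\dd v\Big)\dd y\le Ce^{-cL}.
\]
The same holds at $-\infty$.
\end{prop}

\begin{proof}
In this proof, brackets and norms refer to the measure $M(v-\bar u)\dd v$. Write
\[
w=v-\bar u,\qquad \tilde u=u-\bar u,\qquad f=\bar f(1+g).
\]
Lemma \ref{Lest}(c) shows that $g\in X_1$. The kinetic equation becomes
\begin{equation}\label{geq}
(vg_y,\varphi)+\av{(g_v-\tilde u(1+g))\varphi_v}=0 .
\end{equation}
As in \cite{CDM,LNWu}, we use the macro-micro decomposition
\[
g=a+bw+g^\perp,\qquad a=\av g,\qquad b=\av{wg}.
\]
It satisfies $|g_v|_0^2=b^2+|g^\perp_v|_0^2$ and $|g^\perp|_0\le|g_v^\perp|_0$. Set $I=\tilde u^2+|g|_1^2$.

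\emph{Step 1: dissipation.} Let $\bar S=J(\bar u+1/\bar u)=K-\Phi(\bar u)$, and define
\[
Q=\frac{\bar\rho}2\av{vg^2}-\tilde u(S-\bar S)-\int_{\bar u}^u\big(\Phi(z)-\Phi(\bar u)\big)\dd z .
\]
Then $|Q|\le CI$. The last two terms equal $-W+\bar uS$ up to a constant, so their derivative is $-\omega-\tilde uS'$. By \eqref{mom}, $S'=\bar\rho(\tilde u-b+\tilde ua)$. Testing \eqref{geq} with $g$, we find
\begin{equation}\label{Qeq}
Q'=-\bar\rho\big((b-\tilde u)^2+|g^\perp_v|_0^2\big)-\omega+\bar\rho\,\tilde u\big(\av{gg_v}-\tilde ua\big).
\end{equation}
The last term is at most $C|\tilde u|I$.

\emph{Step 2: the macroscopic part.} Conservation of the particle flux gives $\bar ua+b=0$. Therefore
\[
S-\bar S=\bar\rho\big((\bar u-1/\bar u)b+\av{w^2g^\perp}\big).
\]
Since $\Pi'(\bar u)=\Phi'(\bar u)+\bar\rho(\bar u-1/\bar u)$, equation \eqref{fluid} can be written as
\[
\Pi'(\bar u)\tilde u=\varepsilon(u)u'-\bar\rho\big((\bar u-1/\bar u)(b-\tilde u)+\av{w^2g^\perp}\big)+O(\tilde u^2).
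\]
For large $y$, the quadratic term is absorbed on the left. This controls $\tilde u$, and then $b$ and $a$. Hence
\[
I\le C\big((b-\tilde u)^2+|g_v^\perp|_0^2+(\varepsilon(u)u')^2\big).
\]
The last term vanishes if $\mu=0$, and is at most $C\omega$ if $\mu>0$. Combining this with \eqref{Qeq}, we get $Q'\le-cI$ on a half-line $(y_0,\infty)$.

\emph{Step 3: conclusion.} The function $Q$ is monotone and has bounded local averages, so it is bounded. Hence $I$ is integrable on the half-line, and $Q(+\infty)=0$. It follows that
\[
\int_y^\infty I\le c^{-1}Q(y)\le CI(y)\qquad\text{for a.e. }y>y_0 .
\]
This differential inequality gives exponential decay. At $-\infty$, the same argument yields $\int_{-\infty}^yI\le-c^{-1}Q(y)\le CI(y)$.
\end{proof}

\section{The inviscid case}

We now prove Theorem \ref{T2}.

\emph{Existence.} Translate the viscous profiles so that
\[
\cE^\mu(0)=\cE_*:=\tfrac12\big(\cE_{\rm eq}(u_-)+\cE_{\rm eq}(u_+)\big).
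\]
They all satisfy $\alpha\le u^\mu\le\beta$. By Lemma \ref{Ladm}, a sequence converges to an admissible pair with $\mu=0$. The limit satisfies $\cE\ge\cE_*$ for $y<0$ and $\cE\le\cE_*$ for $y>0$, so it is not one of the two constants. Propositions \ref{ends} and \ref{tail} show that it is a profile. The changes of variable $y\mapsto x$ are uniformly bi-Lipschitz and converge locally uniformly. So the convergence in $L^2_\loc$ also holds in the variable $x$.

With $n=m/u$, the flux in \eqref{energy} is a function of $u$ with derivative $u\Phi'(u)$. Up to a constant, it therefore equals $u\Phi(u)-G(u)=-W$. By \eqref{mom}, the inequality \eqref{energy} is exactly $\omega\ge0$.

\emph{Discontinuities.} Since $u=\Psi^{-1}(K-S,W)$, the velocity has one-sided limits everywhere. It jumps only where $W$ does, that is, at the atoms of $\omega$. At such a point $\Phi(u)$ is continuous and $W$ increases. By \eqref{inj}, $u(y+)<u_c<u(y-)$.

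\emph{Proof of (i).} Let $u_e$ be the minimum point of $\Pi$. Since $\Pi'(u_c)=J(1-u_c^{-2})\ne0$, we have $u_e\ne u_c$. Suppose that $K_j\downarrow\min\Pi$ and that the corresponding profiles are discontinuous. After translation, they jump at $y=0$.

By \eqref{total}, $\int D_j+\omega_j(\R)\to0$. Lemmas \ref{Llim} and \ref{Ladm} show that a subsequence converges to $(u_e,h_{u_e})$. Thus
\[
\Phi(u_j(0\pm))=K_j-S_j(0)\to\Phi(u_e)>\min\Phi .
\]
Now \eqref{inj} gives $\omega_j(\{0\})\ge c>0$, a contradiction.

\emph{Proof of (ii).} We first show that $\sup S\to0$ as $J\to0$. Otherwise, translation and Lemma \ref{Ladm} produce an admissible pair with $J=0$ and $S(0)>0$. For this pair, $S'=u\rho\ge\alpha\rho$. Thus $S$ is nondecreasing, and $\rho\in L^1(\R)$ because $S$ is bounded. But then
\[
\int_y^{y+1}S\le\Big(\int_y^{y+1}\rho\Big)^{1/2}\Big(\int_y^{y+1}\av{v^4h}\Big)^{1/2}\to0\qquad\text{as }y\to+\infty,
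\]
which is a contradiction.

For small $J$, it follows that $\Phi(u)=K-S$ stays away from $\min\Phi$, so $|u-u_c|\ge c>0$. Also $\Pi(u_c)<K$, so $u_+<u_c<u_-$. The function $u-u_c$ must change sign, and it can do so only by a jump. Every jump takes it from positive to negative values. Hence there is exactly one jump. \qed

\section{The local alignment model}

We prove Theorem \ref{T3} by letting the mass flux of the gas tend to zero. Let
\[
J=\rho_-u_-,\qquad K=J(u_-+u_+),\qquad \beta_0=K/J,\qquad A=\beta_0+1 .
\]
Take a gas with $P(n)=A^2n$, $\mu=0$ and friction coefficient $1$. Then $\Phi_m(z)=m(z+A^2/z)$ and $u_c=A$. For small $m$, the equation $\Pi_m=K$ has two roots $u^m_\pm<\beta_0$, and $u_\pm^m\to u_\pm$. Section 5 provides an admissible pair $(u,h)$ connecting them. We need bounds that do not depend on $m$.

\emph{Step 1: upper bound.} We have $S=K-\Phi_m(u)\le K$ and $J^2\le\rho S$. So $\rho\ge J/\beta_0$, and by \eqref{mom}, $S'>0$ almost everywhere on $\{u>\beta_0\}$.

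Suppose $u(y_0)>\beta_0$. The numbers
\[
y_1=\sup\{y<y_0:u(y)\le\beta_0\},\qquad y_2=\inf\{y>y_0:u(y)\le\beta_0\}
\]
are finite. Since $u$ is right-continuous and has no upward jumps, $y_1<y_0<y_2$, $u(y_1)=\beta_0$ and $u(y_2)\le\beta_0$. As $\Phi_m$ decreases on $(0,A]$, we get $S(y_2)\le S(y_1)$. This contradicts $S'>0$ on $(y_1,y_2)$. Hence $u\le\beta_0<u_c$, and in particular $u$ is continuous.

\emph{Step 2: lower bound.} By \eqref{byS}, $\|h\|_{X_1}\le C$ uniformly in $m$. Lemma \ref{A2} then bounds $f$ on $\{|v|\le1\}$. Therefore
\[
\rho\le2\sup_{|v|\le1}f+S\le C_0 .
\]
Let $\alpha_0=\min(J/C_0,u_+/2)$. For small $m$, any component of $\{u<\alpha_0\}$ is a bounded interval. On it $S'=u\rho-J<0$ almost everywhere, although $S=K-\Phi_m(\alpha_0)$ at both endpoints. So there is no such component, and $\alpha_0\le u\le\beta_0$.

\emph{Step 3: the limit.} Translate the profiles so that $\cE^m$ crosses the mean of its two limiting values at $y=0$. On $[\alpha_0,\beta_0]$ we have $\Phi_m\to0$ and $G_m\to0$ uniformly. Hence $S^m\to K$ and $W^m\to0$ uniformly.

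Lemma \ref{Llim} gives a limit $(u,h)$ that solves \eqref{kin} with $S\equiv K$. By \eqref{mom}, $\rho u=J$, which is the nonlinear relation in \eqref{align}. The pair is admissible for $\Phi=0$ and $\mu=0$, with $W=0$, $\omega=0$ and $\cE=N$. Moreover, $N\ge\cE_*$ for $y<0$ and $N\le\cE_*$ for $y>0$, where $\cE_*$ is defined as in Section 5 with $G=0$.

The function $N$ is monotone with bounded local averages, so $D\in L^1(\R)$. By Lemma \ref{Llim}, translates towards $\pm\infty$ converge along subsequences to pairs $(z,h_z)$. These satisfy $J(z+1/z)=K$ and $\cE_{\rm eq}(z)=N(\pm\infty)$. The inequalities for $N$ force $z=u_\pm$ at $\pm\infty$.

By Lemma \ref{A2} and the bound $\int_{|v|>L}f\dd v\le K/L^2$, the density $\rho$ is uniformly continuous. Thus $\rho(y)\to\rho_\pm$ and $u(y)=J/\rho(y)\to u_\pm$. Since $\Pi'(u_\pm)=J(1-u_\pm^{-2})\ne0$, Proposition \ref{tail} gives \eqref{decay}. Finally, the change of variable $\mathrm dx=\mathrm dy/\sigma(\rho)$ produces the solution of \eqref{align}. \qed

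\appendix
\section{Some useful lemmas}

The first lemma is a consequence of the parabolic Harnack inequality.

\begin{lem}[see \cite{AS}]\label{A1}
Let $z\ge0$ be a weak solution of $z_y=\partial_v(A_1z_v)+A_2z_v+A_3z$ in an open rectangle, where the $A_i$ are bounded and measurable and $A_1\ge c>0$. Then $z$ is continuous. If $z(y_0,v_0)>0$, then $z>0$ at all points of the rectangle with $y>y_0$.
\end{lem}

\begin{lem}[see \cite{GIMV}]\label{A2}
Weak solutions of $\partial_tz+vz_y=z_{vv}+Bz_v$, with $B$ bounded and measurable, are locally H\"older continuous. On interior subsets, their H\"older norm is bounded by a constant times their $L^2$ norm. The exponent and the constant depend only on the sets and on $\|B\|_{L^\infty}$.

In particular, if $|u|\le\beta$ and $h\in X_1$ solves \eqref{kin}, then for each $L>0$ there is $\delta=\delta(\beta,L)>0$ such that
\[
\|Mh\|_{C^\delta(\R\times[-L,L])}\le C(\beta,L)\|h\|_{X_0}.
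\]
\end{lem}

The second assertion follows from the first by taking $z=e^{-t}Mh$ and $B=v-u$.

\begin{lem}[see \cite{De}]\label{A3}
Let $\mathcal O$ be a bounded open subset of a Banach space, and let $\mathcal T:\overline{\mathcal O}\to$ that space be compact, with no fixed point on $\partial\mathcal O$. The Leray--Schauder degree $\deg(I-\mathcal T,\mathcal O,0)$ is invariant under compact homotopies that have no fixed point on $\partial\mathcal O$. It is zero if $\mathcal T$ has no fixed point. It is $\pm1$ if $\mathcal T$ has exactly one fixed point $z$, is differentiable there, and $I-\mathcal T'(z)$ is injective.
\end{lem}

\end{document}
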